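\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\SetAlgorithmName{Mechanism}{Mechanism}{List of Mechanisms}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SC}{\mathrm{SC}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\tas}{\mathrm{TAS}}
\newcommand{\ord}{\mathrm{ORD}}
\newcommand{\dis}{\mathrm{DIST}}

\title{\bf Metric Distortion via Threshold Approvals, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the choice of a single alternative for agents in a metric space, when the distances between alternatives are public and each agent approves the alternatives that are at most $\alpha$ times as far from her as her nearest one. Anshelevich, Filos-Ratsikas, Jerrett and Voudouris proved that distortion $1+\sqrt2$ is achievable in this model, and gave matching lower bounds. For the social cost their tight bound uses no further information, and for the maximum cost it also uses the agents' favorite alternatives. We give a simpler, self-contained proof of all four bounds. The upper bounds take a few lines each, and for the maximum cost they come from a new mechanism that minimizes a single score. Each lower bound uses two agents, at most four alternatives, and no case analysis on $\alpha$. As a by-product, we show that without the favorites the distortion for the maximum cost is at least $11/4$.
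\end{abstract}

\section{Introduction}
\emph{Social choice} mechanisms usually have to act on a coarse summary of what the agents want. The price of doing so is measured by the \emph{distortion} \citep{PR06}, the worst-case ratio between the quality of the outcome and that of the best outcome under full information. In the \emph{metric} version of the problem \citep{ABEPS18}, the cost of an agent for an alternative is her distance from it. Here rankings allow a deterministic mechanism to reach distortion $3$ \citep{GHS20,KK22}, and no less, even if the distances between alternatives are known \citep{AZ21}.

\citet{AFJV25} went below $3$ by asking each agent which alternatives cost her at most $\alpha$ times as much as her favorite. They obtained the tight bound $1+\sqrt2$ for both the total and the maximum cost. Their proof uses two unrelated mechanisms, two auxiliary lemmas, and four families of hard instances, two of which need an unbounded number of agents and alternatives. This leads us to ask:
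\begin{quote}
\emph{How little is needed to prove that $1+\sqrt2$ is the right answer?}
\end{quote}

\subsection{Our Contribution}
We give a new proof of the following theorem. The information classes are defined in Section~\ref{sec:prelim}.

\begin{theorem}[\citealp{AFJV25}]\label{thm:main}
Let $\lambda=\max\{\alpha,2+1/\alpha\}$, so that $\lambda=1+\sqrt2$ when $\alpha=1+\sqrt2$. The following hold in general metric spaces, for every $\alpha\ge1$.
\begin{enumerate}
\item[(a)] For the social cost, the mechanism \textsc{$\alpha$-Minisum-TAS-Distance}, which is in $\dis\cap\tas$, has distortion at most $\lambda$.
\item[(b)] For the social cost, every mechanism in $\dis\cap\tas$ has distortion at least $1+\sqrt2$.
\item[(c)] For the maximum cost, some mechanism in $\ord\cap\dis\cap\tas$ that reads only the top of each ranking has distortion at most $\lambda$.
\item[(d)] For the maximum cost, every mechanism in $\ord\cap\dis\cap\tas$ has distortion at least $1+\sqrt2$, even on a line.
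\end{enumerate}
\end{theorem}

Both upper bounds follow one pattern: the winner minimizes a score to which approving agents contribute nothing, and a single inequality bounds the contribution of the others. For (a), the triangle inequalities are those of the original proof, and the saving comes from stating them as a two-sided estimate of one agent's cost for one alternative. For (b), (c) and (d), we replace the original instances and mechanism. Table~\ref{tab:overview} lists what is removed. No outside result is used in any proof.

Our instances also give two further facts. Part (d) holds even if the mechanism knows every ratio between two costs of the same agent, so more thresholds cannot help. And the favorites in (c) cannot be dropped (Theorem~\ref{thm:no-tops}), which answers negatively a question about $\dis\cap\tas$ raised in Section~5 of the original paper.

\begin{table}[t]
\centering\small
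\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lp{7.3cm}p{6.3cm}@{}}
\toprule
 & \citet{AFJV25} & This paper\\
\midrule
(a) & Theorem 3.1: two auxiliary alternatives per agent, and sums split according to who approves the optimum & Theorem~\ref{thm:sc-upper}: one two-sided estimate, then a sum\\
(b) & Lemma 3.3 and Theorem 3.5: two ranges of $\alpha$, with $n$ and $2n+2$ alternatives and $n\to\infty$ & Theorem~\ref{thm:sc-lower}: two agents and four alternatives, one construction for all $\alpha$\\
(c) & Lemma 4.1 and Theorem 4.2: a mechanism with two branches, three cases, and a comparison between agents & Theorem~\ref{thm:mc-upper}: one score, and no auxiliary lemma\\
(d) & Theorem 4.4: two ranges of $\alpha$, each with its own family of instances & Theorem~\ref{thm:mc-lower}: one fixed instance and its mirror image\\
\bottomrule
\end{tabular}
\caption{The four parts of Theorem~\ref{thm:main}. Here and below, the numbering of the original results is that of arXiv:2305.14024.}
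\label{tab:overview}
\end{table}

\subsection{Related Work and Discussion}
The survey of \citet{AFSV21} covers distortion in general, so we discuss only the work behind our proofs. The model, the mechanism in (a), and inequality~\eqref{eq:key} below come from \citet{AFJV25}. Their paper also has sharper results for the line and bounds for other information classes, which we do not revisit.

The closest later work we know is that of \citet{GKRSV26}, who assign agents to facilities with capacities. They carry the proof of (a) over to that problem, keeping its structure. They also prove a lower bound for assignments, with three facilities on a line and a growing number of agents. The two agent positions in our proof of (b), and the function of $\alpha$ that they produce, already appear there. Their argument relies on the capacities. What we add is to close the line into a symmetric circle, so that the positions work against any single winner with only two agents.

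The instance in our proof of (d) is due to \citet[Theorem~1]{AAZ19}, who used it for a social cost bound of $\sqrt2$ under exact preference strengths. We evaluate it for the maximum cost. Finally, replacing each agent by her favorite alternative is the projection idea of \citet{AZ21}. Our score in (c) is the projected maximum cost, taken only over the agents who do not approve.

\section{Preliminaries}\label{sec:prelim}
An instance consists of finite nonempty sets $N$ of \emph{agents} and $A$ of \emph{alternatives}, placed in a metric space with distance $d$. Several of them may share a point. Agent $i$ has a \emph{favorite} $o_i$, which is an alternative nearest to her, and we put $r_i=d(i,o_i)$.

\paragraph{Input information.}
A \emph{mechanism} is deterministic. It fixes a threshold $\alpha\ge1$ in advance, receives some of the following, and returns a winner $w\in A$.
\begin{itemize}
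\item $\ord$: each agent's ranking of $A$ by distance, with ties broken arbitrarily and $o_i$ first.
\item $\dis$: all distances between alternatives.
\item $\tas$: the \emph{$\alpha$-threshold approval sets} $A_i=\{x\in A: d(i,x)\le\alpha r_i\}$.
\end{itemize}
A mechanism in $\dis\cap\tas$ receives the last two, and other intersections are read likewise. Note that $o_i\in A_i$. If $x\notin A_i$, then $\alpha r_i<d(i,x)$, so the triangle inequality gives
\begin{equation}\label{eq:key}
d(x,o_i)\le d(i,x)+r_i\le\Big(1+\frac1\alpha\Big)\,d(i,x)\qquad\text{for all }x\notin A_i.
\end{equation}

\paragraph{Objectives and Distortion.}
The \emph{social cost} of $x$ is $\SC(x)=\sum_{i}d(i,x)$, and its \emph{maximum cost} is $\MC(x)=\max_{i}d(i,x)$. For $F\in\{\SC,\MC\}$, the \emph{distortion} of a mechanism is the least $D$ such that $F(w)\le D\cdot F(o)$ for every instance and every $o\in A$. Throughout, $\lambda=\max\{\alpha,2+1/\alpha\}$ and $\tau=1+\sqrt2$. Since $\tau=2+1/\tau$, the threshold $\alpha=\tau$ gives $\lambda=\tau$.

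\section{Social Cost}
In this section we prove parts (a) and (b). We begin with the upper bound, for the original mechanism (Mechanism~\ref{mech:sum}). Write $d(x,A_i)=\min_{y\in A_i}d(x,y)$. The point is that $d(x,A_i)$ approximates the cost of agent $i$ up to an unknown offset, and the offset does not depend on $x$.

\begin{algorithm}[ht]
\caption{\textsc{$\alpha$-Minisum-TAS-Distance} \citep{AFJV25}}
\label{mech:sum}
{\bf Input:} $\dis$ and $\tas$\;
{\bf Output:} any $w\in A$ that minimizes $\sum_{i\in N}d(w,A_i)$\;
\end{algorithm}

\begin{theorem}\label{thm:sc-upper}
Mechanism~\ref{mech:sum} has distortion at most $\lambda$ for the social cost.
\end{theorem}

\begin{proof}
For every agent $i$ and alternative $x$,
\begin{equation}\label{eq:sandwich}
d(i,x)\ \le\ \alpha r_i+d(x,A_i)\ \le\ \lambda\, d(i,x).
\end{equation}
The left inequality holds because all of $A_i$ is within $\alpha r_i$ of $i$. The middle term is $\alpha r_i\le\alpha\,d(i,x)$ if $x\in A_i$, and otherwise it is at most $d(i,x)+d(x,o_i)\le(2+1/\alpha)\,d(i,x)$ by~\eqref{eq:key}. The winner minimizes the sum over $i$ of the middle terms, so $\SC(w)\le\lambda\,\SC(o)$ for every $o\in A$.
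\end{proof}

Taking $\alpha=\tau$ gives the following.

\begin{corollary}
Distortion $1+\sqrt2$ for the social cost is achievable in $\dis\cap\tas$.
\end{corollary}

For the matching lower bound we use an input in which all alternatives look alike.

\begin{theorem}\label{thm:sc-lower}
Every mechanism in $\dis\cap\tas$ has distortion at least $1+\sqrt2$ for the social cost, even with two agents and four alternatives.
\end{theorem}

\begin{proof}
Let $\varepsilon>0$. Four alternatives cut a circle into arcs that are alternately \emph{short}, of length $\alpha-1$, and \emph{long}, of length $\alpha+1+\varepsilon$. Distances are measured along the circle. One agent approves the two ends of one short arc, and the other agent approves the two ends of the other.

Whichever alternative $w$ wins, we can call the alternatives $w,x,o,y$ in circular order, and number the agents, so that $A_1=\{w,x\}$ and $A_2=\{o,y\}$. Put agent $1$ on the long arc $xo$ at distance $1$ from $x$. Put agent $2$ on the short arc $oy$ at distance $q=\frac{\alpha-1}{\alpha+1}<1$ from $o$ (Figure~\ref{fig:circle}). The costs are
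\[
\begin{array}{c|cccc}
 & w & x & o & y\\ \hline
\text{agent }1 & \alpha & 1 & \alpha+\varepsilon & 2\alpha-1+\varepsilon\\
\text{agent }2 & \alpha q+\alpha+1+\varepsilon & q+\alpha+1+\varepsilon & q & \alpha q
\end{array}
\]
(each entry is the length of an arc of at most half the circle). Thus $r_1=1$ and $r_2=q$, and the approval sets are as announced. As $\varepsilon\to0$,
\[
\frac{\SC(w)}{\SC(o)}\ \to\ \frac{2\alpha+1+\alpha q}{\alpha+q}
=\frac{3\alpha^2+2\alpha+1}{\alpha^2+2\alpha-1}
=\tau+\frac{(2-\sqrt2)(\alpha-\tau)^2}{\alpha^2+2\alpha-1}\ \ge\ \tau.\qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[alt/.style={circle,draw,minimum size=7mm},
                    ag/.style={rectangle,draw,minimum size=5mm}]
\node[alt] (w) at (0,0) {$w$};
\node[alt] (x) at (0,2.8) {$x$};
\node[ag] (one) at (2.2,2.8) {$1$};
\node[alt] (o) at (7,2.8) {$o$};
\node[ag] (two) at (7,1.6) {$2$};
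\node[alt] (y) at (7,0) {$y$};
\draw (w) -- node[left] {$\alpha-1$} (x);
\draw (x) -- node[above] {$1$} (one);
\draw (one) -- node[above] {$\alpha+\varepsilon$} (o);
\draw (o) -- node[right] {$q$} (two);
\draw (two) -- node[right] {$\alpha q$} (y);
\draw (y) -- node[below] {$\alpha+1+\varepsilon$} (w);
\end{tikzpicture}
\caption{The circle in the proof of Theorem~\ref{thm:sc-lower}, with the short arcs drawn vertically. The two squares are the agents.}
\label{fig:circle}
\end{figure}

\section{Maximum Cost}
We turn to parts (c) and (d). The offsets $\alpha r_i$ in~\eqref{eq:sandwich} can be ignored in a sum, but not in a maximum, so we measure from the favorite instead. An agent who does not approve $x$ raises an \emph{objection} to it, of size $d(x,o_i)$. Mechanism~\ref{mech:max} makes the largest objection as small as possible. The maximum of the empty set is taken to be $0$.

\begin{algorithm}[ht]
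\caption{\textsc{$\alpha$-Minimax-Objection}}
\label{mech:max}
{\bf Input:} $\dis$, $\tas$, and the favorites $o_i$\;
{\bf Output:} any $w\in A$ that minimizes $\rho(w)=\max\{d(w,o_i): i\in N,\ w\notin A_i\}$\;
\end{algorithm}

\begin{theorem}\label{thm:mc-upper}
Mechanism~\ref{mech:max} has distortion at most $\lambda$ for the maximum cost.
\end{theorem}

\begin{proof}
Let $o\in A$ and $R=\MC(o)$. Then $r_i\le R$ for all $i$, and $\rho(w)\le\rho(o)\le(1+1/\alpha)R$ by~\eqref{eq:key}. An agent $i$ who approves $w$ has $d(i,w)\le\alpha r_i\le\alpha R$. Any other agent $i$ has $d(i,w)\le r_i+\rho(w)\le(2+1/\alpha)R$.
\end{proof}

Again we take $\alpha=\tau$.

\begin{corollary}
Distortion $1+\sqrt2$ for the maximum cost is achievable in $\ord\cap\dis\cap\tas$, using only the top of each ranking.
\end{corollary}

The matching lower bound does not involve $\alpha$ at all.

\begin{theorem}\label{thm:mc-lower}
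Every mechanism in $\ord\cap\dis\cap\tas$ has distortion at least $1+\sqrt2$ for the maximum cost, even on a line, and even if it is also given all the ratios $d(i,x)/d(i,y)$.
\end{theorem}

\begin{proof}
Put alternative $a$ at $-1$ and alternative $b$ at $1$. The distances to $(a,b)$ are $(2+\sqrt2,\sqrt2)$ from the point $\tau$, and $(\sqrt2,2-\sqrt2)$ from the point $1/\tau$. Both pairs have ratio $\tau$. Hence placing agents $(1,2)$ at $(-1/\tau,\tau)$ or at $(-\tau,1/\tau)$ yields the same ratios, and so the same rankings and approval sets. In the first placement $\MC(a)=2+\sqrt2$ and $\MC(b)=\sqrt2$, and in the second these values are exchanged. The winner is therefore worse than the optimum by a factor of $\tau$ in one of the two.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The rest of the section is not needed for it.

\begin{remark}
For comparison, here is the original argument for (c), condensed. The mechanism \textsc{$\alpha$-Most-Compact-Set} of \citet{AFJV25} returns a unanimously approved alternative if there is one. With $o$ and $R$ as in Theorem~\ref{thm:mc-upper}, this costs at most $\alpha R$. Otherwise it returns $w=o_i$ for an agent $i$ who minimizes $\rho_i=\max_{x\in A_i}d(x,o_i)$. In that case some agent $j$ does not approve $o$, so $\rho_i\le\rho_j\le(1+\alpha)r_j\le(1+1/\alpha)R$. Hence $d(w,o)\le(1+1/\alpha)R$, by this bound if $o\in A_i$ and by~\eqref{eq:key} if not. It follows that $\MC(w)\le R+d(w,o)\le\lambda R$. Mechanism~\ref{mech:max} avoids the two branches and the second agent $j$.
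\end{remark}

Mechanism~\ref{mech:max} reads the favorites, whereas Mechanism~\ref{mech:sum} does not. The circle shows that this difference is unavoidable.

\begin{theorem}\label{thm:no-tops}
Every mechanism in $\dis\cap\tas$ has distortion at least $11/4$ for the maximum cost.
\end{theorem}

\begin{proof}
If $\alpha\ge11/4$, take two alternatives at distance $\alpha+1$, both approved by everyone. All agents may lie between them at distance $\alpha$ from the winner, which gives ratio $\alpha$.

If $\alpha<11/4$, use the input, the names, and the position of agent $1$ from Theorem~\ref{thm:sc-lower}. Attach a segment of length $h=\max\{1,3\alpha/4\}\le\alpha$ to the circle at $o$, and put agent $2$ at its far end. Her distances to $o,y,x,w$ are
\[
h,\qquad h+\alpha-1,\qquad h+\alpha+1+\varepsilon,\qquad h+2\alpha+\varepsilon.
\]
She approves $y$ because $h\ge1$. She approves neither $x$ nor $w$ because $(\alpha-1)h\le\alpha+1$. This last inequality is clear for $h=1$. For $h=3\alpha/4$ it reads $3\alpha^2-7\alpha-4\le0$, which holds on $[1,11/4]$. Finally, $\MC(o)=\alpha+\varepsilon$ and $\MC(w)=h+2\alpha+\varepsilon\ge11\alpha/4$, and we let $\varepsilon\to0$.
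\end{proof}

\section{Future Directions}
Part (b) concerns mechanisms without rankings. With rankings, \citet{AFJV25} place the optimal distortion for the social cost between $2$ and $1+\sqrt2$, and our arguments do not narrow this gap. In particular, the circle does not apply, because the agents' rankings there depend on the winner. For the maximum cost in $\dis\cap\tas$, the answer now lies between our $11/4$ and their upper bound of $3$, and it would be interesting to know whether $3$ can be beaten. Lastly, Theorem~\ref{thm:mc-lower} shows that further relative thresholds cannot improve the maximum cost, so any progress for that objective must come from randomization or from information of a different kind.

\end{document}
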